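# Online graph exploration within a factor of 1114

Claude

*Autonomous unpublished manuscript*

**Abstract.** An agent must visit every vertex of an unknown weighted graph and return to its start. Baligács, Coester and Zbysiński recently proved that a constant competitive ratio is possible; their estimates give the constant 72576. We give a deterministic algorithm whose cost is at most 1114 times the weight of a minimum spanning tree, and a randomized version with factor 860. The main new tool is a lightness theorem for separated families of edges, proved by counting series classes in a minimal counterexample.

## 1. Introduction

In online graph exploration [KP94], an agent starts at a vertex $s$ of a finite connected undirected graph $G$ with nonnegative edge weights $w$. On first visiting a vertex, it learns the incident edges, their weights and the identifiers of their endpoints. It must visit all vertices and return to $s$. Its total travel $\mathrm{ALG}$ is compared with the length $\mathrm{OPT}$ of a shortest closed walk through all vertices. Throughout, $T$ is a minimum spanning tree of $G$, so $w(T)\le \mathrm{OPT}$.

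**Previous results.** Nearest Neighbor is $\Theta(\log n)$-competitive [RSL77]. Baligács [Bal26a] and Klimm [Kli26] independently obtained $O(\log n/\log\log n)$. The ratio 16 is achievable on planar graphs [KP94, MMS12], and a constant ratio on every class excluding a fixed minor [BDHS26]. The best deterministic lower bound is 4 [Bal26b].

The best upper bound for general graphs is due to Baligács, Coester and Zbysiński [BCZ26], who gave the first constant-competitive algorithm. Their main theorem does not name the constant. Their Observation 5, Lemmas 4, 6 and 8, and Theorem 9, with the smallest admissible parameters $\alpha=64$ and $\delta=323$, give
$$2\cdot(2\delta+2)\cdot(2\cdot 8+5\cdot 8)=72576 .$$

**New result.** We improve this bound by a factor of more than 65.

**Theorem 1.** *There is a deterministic online exploration algorithm with*
$$\mathrm{ALG}\le 1114\,w(T)\le 1114\,\mathrm{OPT}$$
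*on every graph. There is a randomized algorithm with $\mathbb E[\mathrm{ALG}]\le 860\,w(T)$ on every fixed graph. Neither algorithm needs prior information about the graph.*

The improvement is in the constant, and a large gap to the lower bound of 4 remains.

**Ideas and credit.** Postponing an edge until the lighter edges near it are explored goes back to [KP94, MMS12]. From [BCZ26] we take the overall plan: cluster the edges of each weight class, link the clusters into paths that act only at their two ends, and charge the cost to separated families of edges. Using weight classes while retaining true lengths follows [Bal26a, Kli26]. The random shift of the classes is standard and is also used in [Kli26].

Two ingredients are new.

1. **A lightness theorem (Theorem 2).** The tree-exchange argument of [BCZ26] needs separation 64 and bounds a family by $8\,w(T)$. We identify two additional hypotheses under which separation 12 gives $\frac95 w(T)$, with a bound that tends to zero as the separation grows.
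2. **An algorithm with amortized travel.** Clusters are created and linked in a single operation, performed only after their surroundings are explored. Each operation itself crosses at most two new edges. Links are stored as walks and erased when used, so their length is paid for once rather than at every discovery.

## 2. Notation

We may assume that all weights are positive. Indeed, the agent can explore a component of zero-weight edges for free on entering it, and then treat it as one vertex. We discard the resulting loops and allow parallel edges. A vertex is *explored* once it has been visited. A *boundary edge* has exactly one explored endpoint.

Fix $b>1$ and $\xi\in[0,1)$. The *scales* are the numbers $b^{k+\xi}$ with $k\in\mathbb Z$. The scale $\bar w(e)$ of an edge $e$ is the smallest scale that is at least $w(e)$. Both $w$ and $\bar w$ extend additively to edge sets.

For a scale $W$, a path is *$W$-light* if all its edges have scale strictly less than $W$. Let $d_W(u,v)$ be the minimum $w$-length of a $W$-light path from $u$ to $v$ in $G$, or $\infty$ if there is none. Put
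$$B_W(c,r)=\{v: d_W(c,v)\le rW\}.$$

For an explored vertex $c$, the agent can decide whether $B_W(c,r)$ is completely explored. This fails exactly when some $W$-light path of length at most $rW$ runs from $c$ through explored vertices and ends with a boundary edge. If the ball is completely explored, the agent knows the ball and shortest $W$-light paths from $c$ to all its vertices.

Finally, set
$$\theta=3\Bigl(1+\frac1{2(b-1)}\Bigr)$$
and fix a parameter $\rho>\theta-1$.

## 3. The lightness theorem

Let $F$ be a set of edges. Suppose each $e\in F$ has one endpoint $c_e$ designated as its *root*. The other endpoint $u_e$ is its *tail*. Write $F_W$ for the edges of $F$ of scale $W$, and put $B_e=B_W(c_e,\rho)$ for $e\in F_W$.

**Theorem 2.** *Suppose that the following hold for every scale $W$.*

- **(F1)** *$d_W(c_e,c_f)>2\rho W$ for all distinct $e,f\in F_W$.*
- **(F2)** *$F_W$ has a strict linear order $\prec$ such that, for all $e,f\in F_W$, $u_e\in B_f$ implies $f\prec e$. In particular, $u_e\notin B_e$.*
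- **(F3)** *No ball $B_e$ with $e\in F_W$ contains an endpoint of an edge of $T$ of scale $W$.*

*Then*
$$\bar w(F)\le \frac{\theta}{\rho+1-\theta}\,w(T).$$

Let $\beta(H)$ denote the cycle rank of a multigraph $H$, that is, the number of edges outside a spanning forest. In a bridgeless multigraph, two edges are in the same *series class* if they lie on exactly the same cycles. We need the following standard fact.

**Lemma 3.** *A bridgeless multigraph $H$ has at most $3\beta(H)$ series classes.*

*Proof.* Call a subgraph even if all its degrees are even. Even subgraphs are edge-disjoint unions of cycles, so two edges are in the same class exactly when they lie in the same even subgraphs.

Keep one edge of each class and contract all the others. The contracted edges form a forest, since a cycle through one of them also contains the kept edge of its class. Contraction therefore preserves $\beta$ and induces a bijection between even subgraphs.

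The resulting multigraph has no bridge and no two edges in series. Hence each of its components is an isolated vertex, is a single loop, or has minimum degree at least 3. A single loop has one edge and cycle rank 1. A component of minimum degree at least 3, with $n'$ vertices and $m'$ edges, satisfies $2m'\ge 3n'$, and thus $m'\le 3(m'-n')<3(m'-n'+1)$. Sum over the components. ∎

*Proof of Theorem 2.* By (F3), $F\cap T=\emptyset$. Let $K=T\cup F$. Give its edges the lengths $\ell(e)=w(e)$ for $e\in T$ and $\ell(e)=\bar w(e)$ for $e\in F$, so that $\ell\ge w$. For $H\subseteq K$, let $H_{\le t}$ and $H_{<t}$ consist of the edges of $H$ of scale at most $t$ and less than $t$, respectively.

**Step 1: a statement about all subgraphs.** Order the edges of $K$ by increasing scale, with the edges of $T$ first within each scale. For $H\subseteq K$, let $X(H)$ be the spanning forest chosen greedily in this order, and let $I(H)=H\setminus X(H)$.

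No edge $a\in T$ is ever rejected. Otherwise $a$ would close a cycle with earlier edges, and one of those edges would cross the cut defined by $T-a$. That edge is not in $T$, so it has strictly smaller scale than $a$, and hence smaller weight. This contradicts the minimality of $T$.

Thus $I(H)\subseteq F$ and $I(K)=F$. Define
$$R(H)=\bar w(I(H))=\int_0^\infty\bigl(\beta(H)-\beta(H_{\le t})\bigr)\,dt. \tag{1}$$
The second equality holds because the integrand counts the edges of $I(H)$ of scale greater than $t$.

With $g=(\rho+1)/\theta>1$, we claim that
$$\ell(H)\ge g\,R(H)\qquad\text{for all }H\subseteq K. \tag{2}$$
For $H=K$ this reads $w(T)+\bar w(F)\ge g\,\bar w(F)$, which is the theorem.

Suppose that $H$ is a counterexample to (2) with the fewest edges, and write $X=X(H)$ and $I=I(H)$. Then $|I|=\beta(H)\ge1$. Deleting a bridge does not change (1), so $H$ is bridgeless.

**Step 2: series classes are short.** For a series class $A$ of $H$, let $\lambda(A)$ be the smallest scale $t$ such that $A$ lies on a cycle of $H_{\le t}$.

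If $t<\lambda(A)$, every edge of $A$ present in $H_{\le t}$ is a bridge there, so deleting $A$ leaves $\beta(H_{\le t})$ unchanged. If $t\ge\lambda(A)$, deleting one edge of $A$ lowers $\beta(H_{\le t})$ by one and turns the other edges of $A$ into bridges. By (1),
$$R(H\setminus A)=R(H)-\lambda(A).$$
Since $H\setminus A$ satisfies (2) and $H$ does not,
$$\ell(A)<g\,\lambda(A). \tag{3}$$

**Step 3: each edge of $I$ has private arms.** Fix a scale $W$. Let $I_W=I\cap F_W$, and let $H^W$ consist of $H_{<W}$ together with the scale-$W$ edges of $X$. No edge of $I_W$ belongs to $H^W$.

Let $e\in I_W$. Since the greedy algorithm rejected $e$, its endpoints are connected in $H^W$. Choose two paths from $c_e$ to $u_e$ in $H^W$ whose common edges are all bridges of $H^W$. Such paths exist by Menger's theorem, applied after doubling every bridge.

We regard edges as intervals of length $\ell$. The *arms* of $e$ are the initial portions of length $\rho W$ of these two paths. We now show that the paths are long enough, and that arms of different edges of $I_W$ are disjoint.

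For $f,h\in F_W$, call $f$ the *parent* of $h$ if $u_h\in B_f$. By (F1), an edge has at most one parent. By (F2), the parent precedes it. Let $\mathcal D(e)$ be the smallest set that contains $e$ and contains every $h\in F_W\cap X$ whose parent is in the set. Every $f\in\mathcal D(e)$ satisfies $e\preceq f$. The sets $\mathcal D(e)$, $e\in I_W$, are pairwise disjoint: starting at a member of $\mathcal D(e)$ and following parents, the first edge outside $X$ is $e$.

Follow one of the two paths from $c_e$. Let $f$ be the most recently traversed edge of scale $W$, with $f=e$ initially. As long as the length travelled is at most $\rho W$, we maintain the invariant:

> $f\in\mathcal D(e)$, and the current vertex was reached from $c_f$ along a $W$-light subpath.

In particular, the current vertex $v$ lies in $B_f$. An edge of scale less than $W$ preserves the invariant. Suppose the next edge $h$ has scale $W$. By (F3), $h\notin T$, so $h\in F_W\cap X$. If $v=c_h$, then $h=f$ by (F1). This is impossible, because $f$ either equals $e\notin H^W$ or has already been traversed. Hence $v=u_h$. Then $f$ is the parent of $h$, so $h\in\mathcal D(e)$, and the path continues from $c_h$. This proves the invariant.

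If the whole path had length at most $\rho W$, we would get $u_e\in B_f$ for some $f\succeq e$, contradicting (F2). So the arms are well defined.

Every point of an arm of $e$ either is interior to an edge of $\mathcal D(e)$, or is joined to some $c_f$ with $f\in\mathcal D(e)$ by a route of length at most $\rho W$ along edges of scale less than $W$. The disjointness of the sets $\mathcal D(e)$, together with (F1) and $\ell\ge w$, shows that arms of distinct edges of $I_W$ are disjoint.

**Step 4: double counting.** For $e\in I_W$, let $\mu_e$ be the length measure on $e$, plus half the length measure on each of its two arms. Its total mass is $(\rho+1)W$. For every series class $A$,
$$
\sum_{e\in I_W}\mu_e(A)\le
\begin{cases}
0 & \text{if } W<\lambda(A),\\
\ell(A) & \text{if } W=\lambda(A),\\
\ell(A)/2 & \text{if } W>\lambda(A).
\end{cases}
$$
The first case holds because $\mu_e$ is supported on cycles of $H_{\le W}$. The second follows from Step 3. In the third case, $A$ lies on a cycle of $H_{<W}$. Its edges are therefore neither in $I_W$ nor bridges of $H^W$, so each of their interior points lies on at most one arm of scale $W$.

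Divide by $W$ and sum over all scales and classes. Using (3) and Lemma 3, we obtain
$$
(\rho+1)\beta(H)
\le\sum_A\frac{\ell(A)}{\lambda(A)}\Bigl(1+\frac12\sum_{i\ge1}b^{-i}\Bigr)
<3\beta(H)\,g\Bigl(1+\frac1{2(b-1)}\Bigr)
=(\rho+1)\beta(H).
$$
This contradiction proves (2). ∎

## 4. The algorithm

The agent keeps the following records separately for each scale $W$.

- A **station** consists of an explored vertex, called its *center*, and a set of edges of scale $W$. It is *live* if one of these edges is still a boundary edge. A boundary edge is *free* if it has never been put into a station.
- A **strand** is a walk through explored vertices, with stations attached at positions where the walk passes their centers. Every strand has two **ends**, which are distinct objects even if they are at the same vertex. Each end is either *waiting* or *busy*.

Initially there are no stations or strands. Changing these records involves no movement.

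A pair $(c,W)$ is **ready** if $B_W(c,3\rho)$ is completely explored and $c$ has a *witness*. A witness is a free edge of scale $W$ incident to $c$, or a waiting end of scale $W$ located at $c$.

The algorithm is the call $\mathrm{Visit}(s)$. Both procedures below return the agent to the vertex where they were called.

**Visit$(z)$.** While there is a ready pair $(c,W)$ with $z\in B_W(c,3\rho)$, walk to $c$ along a shortest $W$-light path, call $\mathrm{Serve}(c,W)$, and walk back to $z$.

**Serve$(c,W)$.** All records mentioned here have scale $W$. If a free edge is incident to $c$, fix one such edge $e$ and call this service a *departure*. Otherwise call it an *arrival*.

1. **Collect.** Create a station with center $c$ containing all free edges whose explored endpoint lies in $B_W(c,2\rho)$. Attach it to a new strand of length zero at $c$. For every waiting end located in $B_W(c,2\rho)$, extend its strand from that end to $c$ along a shortest $W$-light path. These ends and the two new ends are *collected* and become busy.

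2. **Join.** While two collected ends belong to different strands, concatenate the strands at those ends. The two ends disappear. All surviving collected ends then belong to one strand, so there are at most two.

3. **Advance.**

   *In a departure*, cross $e$ to its unexplored endpoint $y$. Extend each surviving collected end along $e$ and let it wait at $y$. Call $\mathrm{Visit}(y)$, then cross back to $c$.

   *In an arrival*, treat the surviving collected ends one after the other, skipping any that has been deleted in the meantime. If the end's strand has no live station, delete the strand and both its ends. Otherwise:
   - Walk along the strand from this end to the first live station. Erase the part walked, together with the non-live stations passed.
   - Choose a boundary edge $xy$ of that station, with $x$ explored. Walk from the station's center to $x$ along a shortest $W$-light path, and cross to $y$.
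   - Extend the strand along this route from the center to $y$, and let the end wait at $y$.
   - Call $\mathrm{Visit}(y)$, then retrace the walk back to $c$.

A busy end stays at $c$ until it is treated or deleted. Recursive calls cannot collect it, and erasing from the opposite end of its strand does not move it. Thus Step 3 is well defined. New vertices are explored only by the crossings in Step 3, and each receives exactly one call of Visit.

We will use the following fact repeatedly.

**(P)** *A witness at $c$ has been a witness at $c$ continuously since just before the call $\mathrm{Visit}(c)$.*

Indeed, a free edge at $c$ has been free since $c$ was explored. An end starts waiting only at a newly explored vertex, and does not move while it waits.

**Lemma 4.** *If two different services of scale $W$ have centers $c$ and $c'$, then $d_W(c,c')>2\rho W$.*

*Proof.* Let the service at $c$ start first, and suppose $c'\in B_W(c,2\rho)$. Then $c'$ is already explored when that service starts. By (P), the witness for the later service at $c'$ is already present. Step 1 puts it into a station or makes it busy, contradicting (P). ∎

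**Lemma 5.** *The algorithm terminates at $s$ with all vertices explored.*

*Proof.* By Lemma 4, each pair $(c,W)$ is served at most once. Only scales of edges of $G$ occur, so the algorithm terminates, and it does so at $s$.

Suppose a boundary edge remains, and choose one of minimum scale $W$. Then $B_W(c,3\rho)$ is completely explored for every explored vertex $c$. If the chosen edge is free, it is a witness. Otherwise it belongs to a live station. Live stations are never discarded, so this station lies on a strand. All services have finished, so the ends of that strand are waiting. In either case, some pair $(c,W)$ is ready at termination.

Let $z$ be the last vertex of $B_W(c,3\rho)$ to have been explored. By (P), the pair $(c,W)$ was ready throughout $\mathrm{Visit}(z)$. That call could not have returned, a contradiction. Hence no boundary edge remains, and by connectivity every vertex is explored. ∎

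## 5. The cost

Let $D_W$ and $A_W$ be the numbers of departures and arrivals of scale $W$.

**Lemma 6.**
$$\mathrm{ALG}\le\sum_W\bigl((14\rho+6)D_W+(26\rho+8)A_W\bigr)W .$$

*Proof.* Fix $W$. Excluding recursive calls, services of this scale cause three kinds of movement.

*Travel from $z$ to $c$ and back in Visit.* This costs at most $6\rho W$ per service.

*Travel in Step 3 other than along an existing strand.* Including the return trips, this costs at most $2W$ per departure. It costs at most $4(2\rho+1)W$ per arrival, because there are at most two routes from a station's center to a new vertex, each of length at most $(2\rho+1)W$.

*Travel along existing strands.* Every part walked is erased and retraced once. The cost is therefore at most twice the total length ever added to strands, which we now bound.

Step 3 adds at most $2W$ per departure and $2(2\rho+1)W$ per arrival. Step 2 adds nothing.

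Each extension in Step 1 terminates a waiting period of an end and has length at most $2\rho W$. Each service starts at most two waiting periods. Moreover, each arrival collects a waiting end located at its own center, whose extension has length zero. Step 1 therefore adds at most $2\rho W(2D_W+A_W)$ in total.

In units of $W$, the resulting charge per departure is
$$6\rho+2+2(2+4\rho)=14\rho+6,$$
and the charge per arrival is
$$6\rho+4(2\rho+1)+2\bigl(2(2\rho+1)+2\rho\bigr)=26\rho+8. \qquad ∎$$

Call a service $(c,W)$ *exceptional* if $B_W(c,\rho)$ contains an endpoint of an edge of $T$ of scale $W$. Call it *regular* otherwise.

**Lemma 7.** *The scales of the exceptional services sum to at most $2\bar w(T)$. The scales of the regular departures sum to at most $\frac{\theta}{\rho+1-\theta}\,w(T)$, and so do the scales of the regular arrivals.*

*Proof.* By Lemma 4, the balls $B_W(c,\rho)$ of all services of scale $W$ are pairwise disjoint. Each edge of $T$ thus makes at most two services of its own scale exceptional. This proves the first claim.

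For the other two claims, we assign to each regular service an edge of its scale, rooted at its center, and apply Theorem 2. Condition (F1) is Lemma 4, and (F3) is regularity. It remains to choose the edges and verify (F2).

*Departures.* Assign to each regular departure the edge $e$ that it crosses. These edges are distinct. The tail $u_e$ is unexplored when the service of $e$ starts. The ball $B_f$ is completely explored when the service of $f$ starts. So $u_e\in B_f$ implies that the service of $f$ starts strictly later than that of $e$. The reverse order of starting times satisfies (F2).

*Arrivals.* The center $c$ of an arrival of scale $W$ holds a waiting end of that scale. Hence $c$ was first visited, in Step 3, through an edge $e$ belonging to a station of scale $W$. Assign $e$ to the arrival, with root $c_e=c$. These edges are distinct, since each edge discovers at most one vertex.

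Let $c'$ be the center of the station containing $e$. Then $u_e\in B_W(c',2\rho)$, so
$$B_W(u_e,\rho)\subseteq B_W(c',3\rho).$$
The latter ball was completely explored when the station was created, which was before $c_e$ was explored. If $u_e\in B_f$ for an assigned edge $f$ of scale $W$, then $c_f\in B_W(u_e,\rho)$, so $c_f$ was explored strictly before $c_e$. The order in which the roots were explored satisfies (F2). ∎

*Proof of Theorem 1.* Correctness is Lemma 5. Apply Lemma 6, charging every exceptional service at the larger rate $26\rho+8$. Lemma 7 then gives
$$
\mathrm{ALG}\le 2(26\rho+8)\,\bar w(T)+(40\rho+14)\,\frac{\theta}{\rho+1-\theta}\,w(T). \tag{4}
$$

For the deterministic algorithm, take $b=2$, $\xi=0$ and $\rho=6$. Then $\theta=9/2$ and $\bar w(T)\le 2w(T)$, so
$$
\mathrm{ALG}\le\Bigl(2\cdot164\cdot2+254\cdot\frac95\Bigr)w(T)=1113.2\,w(T).
$$

For the randomized algorithm, take $b=3$ and $\rho=5$, and choose $\xi$ uniformly from $[0,1)$. Then $\theta=15/4$. For each fixed edge $e$, the quantity $\log_3(\bar w(e)/w(e))$ is uniform on $[0,1)$. Hence $\mathbb E[\bar w(T)]=\frac{2}{\ln 3}\,w(T)$, and (4) gives
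$$
\mathbb E[\mathrm{ALG}]\le\Bigl(\frac{552}{\ln 3}+214\cdot\frac53\Bigr)w(T)\le 860\,w(T). \qquad ∎
$$
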